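\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\Lim}{Lim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Coarse embeddings into reflexive Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a separable reflexive Banach space which does not embed coarsely, and whose unit ball does not embed uniformly, into any Banach lattice without a copy of $c_0$. The construction shows that the reflexive space in Kalton's embedding theorem for stable metric spaces cannot in general be a Banach lattice. We also prove that the stable space $(\sum_{p\ge2}\ell_p)_{\ell_2}$ does not embed coarsely into any reflexive space that is asymptotically uniformly smooth and asymptotically uniformly convex. This solves a problem of F.~Baudier.
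\end{abstract}

\maketitle

\section{Introduction}

N. Kalton proved in \cite{K} that every stable metric space embeds into a reflexive Banach space by a map which is at once a coarse and a uniform embedding. The target comes from the factorization theorem of W. Davis, T. Figiel, W. Johnson and A. Pe{\l}czy\'nski \cite{DFJP}, and little is known about its structure. For proper metric spaces one can always use $(\sum_n\ell_\infty^n)_{\ell_2}$ \cite{B1}. This space is a reflexive Banach lattice, and it is both asymptotically uniformly smooth (AUS) and asymptotically uniformly convex (AUC). F. Baudier asked in \cite[Problem 2]{B2} whether the target in Kalton's theorem can always be taken reflexive, AUS and AUC.

One may equally ask whether it can be taken to be a reflexive Banach lattice. We have not found this question in print, but its linear counterpart is classical. After the positive results of C. Aliprantis and O. Burkinshaw \cite{AB}, M. Talagrand \cite{T} proved that the space in \cite{DFJP} cannot always be a lattice, and J. Lopez-Abad and P. Tradacete \cite{LAT} found the smallest weakly compact set responsible for this. Those arguments need linear maps. The usual nonlinear obstructions do not help either. The finite ones are useless because $(\sum_n\ell_\infty^n)_{\ell_2}$ contains every finite metric space, while Kalton's property $\mathcal Q$ and upper stability hold in all reflexive spaces \cite{K,BSZ}.

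We answer both questions in the negative. For Baudier's problem the counterexample is the stable Banach space $(\sum_{p\geq2}\ell_p)_{\ell_2}$ (Theorem \ref{thmA}). Our main result, Theorem \ref{thmB}, provides a countable stable metric space and a separable reflexive Banach space such that every Banach lattice containing either of them coarsely must contain $c_0$.

The method comes from \cite{LAT}. There, a reflexive lattice is placed inside $L_1$, and a weakly convergent tree is replaced by a tree of averages over Schreier sets which converges in the norm of $L_1$. The increments of the new tree are almost disjoint, and this conflicts with an alternation of signs built into the example. Two steps fail for a nonlinear map. First, averages of images of distant points need not be distant. To repair this we prove a metric form of the Banach--Saks property (Lemma \ref{average}), in which each average is taken over the neighbours of a single point. The estimate behind it also solves Baudier's problem. Second, signs have no meaning in a metric space. We replace the alternation by a family of sets which covers each point half of the time, although many of the sets are needed to cover all points.

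Several ingredients are borrowed. Iterated weak limits along interlaced tuples come from \cite{K}. Schreier-type subsets of $c_0$ and Hamming-type metrics are used as test spaces in \cite{BLMS1} and \cite{BLMS2}. The family of sets is the standard example separating covers from fractional covers, a finite version of the pathological submeasures of \cite{HC}. Theorem \ref{thmA} is an asymptotic relative of the theorem of M. Mendel and A. Naor \cite{MN} that spaces without cotype do not embed coarsely into spaces of nontrivial type. The universality theorems in \cite{BLMS1,OS} point to a counterexample to Baudier's problem among Schreier-type spaces of some unspecified countable order, but they say nothing about a prescribed space.

\section{Preliminaries}

Scalars are real. Our references are \cite{LT} for Banach lattices and \cite{BL} for nonlinear and asymptotic geometry. For a map $f$ from a metric space into a Banach space, put
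\[
\rho_f(t)=\inf_{d(x,y)\ge t}\|f(x)-f(y)\|,\qquad
\omega_f(t)=\sup_{d(x,y)\le t}\|f(x)-f(y)\|.
\]
The map is a \emph{coarse embedding} if $\omega_f$ is finite and $\rho_f(t)\to\infty$ as $t\to\infty$. It is a \emph{uniform embedding} if $\rho_f(t)>0$ for $t>0$ and $\omega_f(t)\to0$ as $t\to0$.

\begin{lemma}\label{test}
Let $X,Y$ be Banach spaces and $C,D\ge1$. Suppose that for each $K\in\N$ there is a metric space $M$ of diameter $K$ which embeds into $X$ with distortion at most $D$, and such that $\rho_f(K)\le C\omega_f(1)$ for every $f:M\to Y$. Then $X$ does not embed coarsely into $Y$, and $B_X$ does not embed uniformly into $Y$.
\end{lemma}

\begin{proof}
Take $j:M\to X$ with $0\in j(M)$ and $d(x,y)\le\|j(x)-j(y)\|\le Dd(x,y)$. For $g:X\to Y$, the map $g\circ j$ gives $\rho_g(K)\le C\omega_g(D)$. For $g:B_X\to Y$, the map $g\circ\frac{j}{DK}$ gives $\rho_g(1/D)\le C\omega_g(1/K)$. Let $K\to\infty$.
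\end{proof}

A metric space is \emph{stable} if
\[
\lim_{m,\mathcal U}\lim_{n,\mathcal V}d(x_m,y_n)=\lim_{n,\mathcal V}\lim_{m,\mathcal U}d(x_m,y_n)
\]
for all bounded sequences and all free ultrafilters $\mathcal U,\mathcal V$ on $\N$. The spaces $\ell_p$, $1\le p<\infty$, are stable, and so are $\ell_2$-sums of stable Banach spaces \cite{KM}. The next fact is the simplest case of Kalton's argument.

\begin{proposition}\label{reflexive}
A bounded countable stable metric space $M$ with integer distances embeds with distortion at most $2$ into a separable reflexive space.
\end{proposition}

\begin{proof}
The map $j(x)=d(x,\cdot)$ is an isometry into $\ell_\infty(M)$. By Grothendieck's double limit criterion \cite{G}, $j(M)$ is relatively weakly compact. By \cite{DFJP} there are a reflexive space $Z$ and an injective operator $J:Z\to\ell_\infty(M)$ with $j(M)\subseteq J(B_Z)$. In the equivalent norm $\|Jz\|_\infty+\frac12\|z\|_Z$, the images of distinct points $x,y$ under $J^{-1}j$ are at distance between $d(x,y)$ and $d(x,y)+1$. Take their closed span.
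\end{proof}

A Banach lattice contains no copy of $c_0$ exactly when its norm bounded increasing sequences converge. It is reflexive exactly when it has no sublattice isomorphic to $c_0$ or $\ell_1$ \cite[Theorems 1.c.4 and 1.c.5]{LT}. A separable Banach lattice $E$ without $c_0$ is order continuous, and we regard it as an ideal of $L_1$ of a probability space $\Omega$, with $\|u\|_1\le\|u\|_E\le2\|u\|_\infty$ \cite[Theorem 1.b.14]{LT}. For fixed $u\in E$, the norm $\|u\one_S\|_E$ tends to $0$ with the measure of $S$. If $E$ is reflexive, then $B_E$ is weakly compact in $L_1$, hence closed and uniformly integrable.

The following lemma is the lattice version of the usual embedding of $L_1$ into $L_2$. Convexification is used for a similar purpose in \cite{K}.

\begin{lemma}\label{snow}
If $E$ is a separable Banach lattice without $c_0$, there are a reflexive Banach lattice $\widehat E$ and a map $u\mapsto\hat u$ from $E$ to $\widehat E$ with $\|\hat u-\hat v\|^2=\|u-v\|$.
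\end{lemma}

\begin{proof}
For $g$ measurable on $\Omega\times\mathbb R$ put $Q(g)=\int g(\cdot,t)^2\,dt$. Let $\widehat E$ consist of those $g$ with $Q(g)\in E$, normed by $\|Q(g)\|_E^{1/2}$. This is the Banach lattice $E^{(2)}(L_2(\mathbb R))$, where $E^{(2)}$ is the $2$-convexification of $E$. Disjoint vectors satisfy $\|\sum g_i\|^2\le\sum\|g_i\|^2$, which excludes a sublattice $\ell_1$. If $0\le g\le h$, then $Q(h-g)\le Q(h)-Q(g)$, so bounded increasing sequences converge. Thus $\widehat E$ is reflexive. The functions $\hat u(\cdot,t)=\one_{\{t<u\}}-\one_{\{t<0\}}$ satisfy $Q(\hat u-\hat v)=|u-v|$.
\end{proof}

A Banach space $Y$ is AUC if for all $t>0$
\[
\bar\delta_Y(t)=\inf_{\|y\|=1}\ \sup_{\dim Y/Z<\infty}\ \inf_{z\in Z,\ \|z\|\ge t}\|y+z\|-1>0 .
\]
All we need about AUS spaces is that a reflexive space is AUS if and only if its dual is AUC (see \cite{BL}). Hilbert spaces have both properties.

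From now on $\mathcal U$ is a fixed free ultrafilter on $\N=\{1,2,\dots\}$, and $[\N]^L$ is the set of increasing $L$-tuples $n=(n_1,\dots,n_L)$. We write $\Lim_n$ for $\lim_{n_1,\mathcal U}\cdots\lim_{n_L,\mathcal U}$, with limits of vectors taken weakly. A bounded map $\Phi$ from $[\N]^L$ to a reflexive space extends to a weakly convergent tree by
\[
\Phi_L=\Phi,\qquad \Phi_{i-1}(n_1,\dots,n_{i-1})=\lim_{n_i,\mathcal U}\Phi_i(n_1,\dots,n_i).
\]
Thus $\Phi_0=\Lim\Phi$. The size of the $i$-th increment is the number
\[
\partial_i\Phi=\Lim\|\Phi_i-\Phi_{i-1}\|.
\]
If $\Phi$ does not depend on $n_i$, then $\partial_i\Phi=0$, and deleting that variable changes neither $\Phi_0$ nor the sizes of the other increments.

\begin{lemma}\label{trees}
Let $Y$ be reflexive.
\begin{enumerate}
\item[(a)] For bounded maps $\Phi:[\N]^L\to Y$ and $\Psi:[\N]^L\to Y^*$,
\[
\big|\Lim\langle\Psi,\Phi\rangle-\langle\Psi_0,\Phi_0\rangle\big|\le\sum_{i=1}^L\partial_i\Psi\,\partial_i\Phi .
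\]
In particular, the left side is zero if no variable occurs in both maps.
\item[(b)] If $Y$ is AUC, there is a function $\theta:\N\to(0,\infty)$ tending to $0$ such that $\sum_{i\in D}\partial_i\Phi\le \#D\cdot\theta(\#D)$ for every $L$, every $\Phi:[\N]^L\to B_Y$ and every nonempty $D\subseteq\{1,\dots,L\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the remaining limits in the identities
\[
\lim_{n_i,\mathcal U}\langle\Psi_i,\Phi_i\rangle-\langle\Psi_{i-1},\Phi_{i-1}\rangle
=\lim_{n_i,\mathcal U}\langle\Psi_i-\Psi_{i-1},\Phi_i-\Phi_{i-1}\rangle
\]
and add them up.

For (b), let $\eta>0$ and $\delta(\eta)=\frac\eta3\min\{1,\bar\delta_Y(\eta)\}$. Suppose that $(y_n)\subseteq B_Y$ tends weakly to $y$ along $\mathcal U$ and that $\lim_{\mathcal U}\|y_n-y\|>\eta$. Then $\lim_{\mathcal U}\|y_n\|\ge\|y\|+\delta(\eta)$. This follows from the triangle inequality if $\|y\|<\eta/3$, and otherwise from the definition of $\bar\delta_Y$ applied to $y/\|y\|$.

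Hence the nondecreasing numbers $\Lim\|\Phi_i\|\in[0,1]$ grow by at least $\delta(\eta)$ at each $i$ with $\partial_i\Phi>\eta$. There are at most $1/\delta(\eta)$ such indices, and $\partial_i\Phi\le2$ always. So we can take $\theta(t)=\inf_{\eta>0}\big(\eta+\frac{2}{t\delta(\eta)}\big)$.
\end{proof}

\section{Main results}

\subsection{Asymptotically smooth and convex targets}
We first solve Baudier's problem.

\begin{theorem}\label{thmA}
Let $Y$ be reflexive, AUS and AUC. Then the stable space $(\sum_{p=2}^\infty\ell_p)_{\ell_2}$ does not embed coarsely into $Y$, and its unit ball does not embed uniformly into $Y$.
\end{theorem}

Fix $K\in\N$. Let $C_K$ be the set of finitely supported sequences with values in $\{0,\dots,K\}$, with the metric of $c_0$, and let
\[
C_{K,N}=\{a\in C_K:\#\supp a\le N\}.
\]
The \emph{word} of $a\in C_K$ is the list of its nonzero values, read from left to right. For a bounded map $F$ from $C_K$ to a reflexive space and a word $\sigma=(\sigma_1,\dots,\sigma_l)$, set
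\[
F^\sigma(n)=F\Big(\sum_{i=1}^l\sigma_ie_{n_i}\Big)\quad(n\in[\N]^l),\qquad F^\circ(\sigma)=\Lim F^\sigma .
\]
Maps defined on a subset of $C_K$ are extended by zero, and $\|F\|$ denotes the supremum norm.

We shall use random words. Let $U_1,U_2,\dots$ be independent and uniformly distributed in $[0,1]$, and discard the null event on which two of them coincide. For $\lambda\in[\N]^K$ put
\[
h_\lambda(g)=\#\{j:g\le\lambda_j\}\qquad(g\in\N).
\]
This function is constant on the intervals $(\lambda_{j-1},\lambda_j]$, where $\lambda_0=0$. We call them the \emph{layers} of $\lambda$. Let $\sigma_\lambda$ be the word obtained by listing the values $h_\lambda(g)$, $g\le\lambda_K$, in increasing order of $U_g$. Write
\[
F[\lambda]=F^\circ(\sigma_\lambda).
\]
This is a random vector with finitely many values.

Given $\nu\in[\N]^{2K}$, we always put $\lambda=(\nu_1,\nu_3,\dots,\nu_{2K-1})$, $\mu=(\nu_2,\nu_4,\dots,\nu_{2K})$ and $L=\nu_{2K}$. Let $r(g)$ be the rank of $U_g$ among $U_1,\dots,U_L$. For $n\in[\N]^L$ define
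\[
a_\nu(n)=\sum_{g=1}^Lh_\lambda(g)e_{n_{r(g)}},\qquad
b_\nu(n)=\sum_{g=1}^Lh_\mu(g)e_{n_{r(g)}} .
\]
The words of these random points are $\sigma_\lambda$ and $\sigma_\mu$. Since $h_\lambda(1)=K$ and $h_\lambda\le h_\mu\le h_\lambda+1$,
\begin{equation}\label{near}
\|a_\nu(n)\|_\infty=K,\qquad\|a_\nu(n)-b_\nu(n)\|_\infty\le1 .
\end{equation}
The two points are neighbours. Nevertheless, the duality of $Y$ treats them almost as if they had disjoint supports.

\begin{proposition}\label{decouple}
Let $Y$ be reflexive, AUS and AUC. There are numbers $\varepsilon(\nu)$, depending only on $Y$ and $\nu\in[\N]^{2K}$, with $\Lim_\nu\varepsilon(\nu)=0$ and such that
\[
\E\,\Big|\Lim_n\big\langle G(a_\nu(n)),F(b_\nu(n))\big\rangle-\big\langle G[\lambda],F[\mu]\big\rangle\Big|
\le\varepsilon(\nu)\|F\|\|G\|
\]
for all bounded maps $F:C_K\to Y$ and $G:C_K\to Y^*$.
\end{proposition}

\begin{proof}
Assume $\|F\|,\|G\|\le1$, and let $\theta$ satisfy Lemma \ref{trees}(b) for both $Y$ and $Y^*$. For $g\le L$ consider the random variables
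\[
\alpha_g=\partial_{r(g)}(G\circ a_\nu),\qquad\beta_g=\partial_{r(g)}(F\circ b_\nu),
\]
with values in $[0,2]$. By Lemma \ref{trees}(a), the expectation in the statement is at most $\sum_g\E\alpha_g\beta_g$.

If $g>\lambda_K$, then $\alpha_g=0$. If $g\le\lambda_K$, then $\alpha_g=\partial_lG^{\sigma_\lambda}$, where $l$ is the place occupied by $g$ in the word $\sigma_\lambda$. Let $g,g'$ belong to the same layer $D$ of $\lambda$. Exchanging $U_g$ and $U_{g'}$ preserves the joint distribution and the word $\sigma_\lambda$, and exchanges the places of $g$ and $g'$. So $\E\alpha_g=\E\alpha_{g'}$, and
\[
\E\alpha_g=\frac1{\#D}\,\E\sum_{g'\in D}\alpha_{g'}\le\theta(\#D).
\]
In the same way, $\E\beta_g\le\theta(\#D)$ when $g$ lies in a layer $D$ of $\mu$.

Put $\nu_0=0$, and let $g\in(\nu_{j-1},\nu_j]$ with $1\le j<2K$. The interval $(\nu_{j-1},\nu_{j+1}]$ contains $g$. It is a layer of $\mu$ if $j$ is odd and a layer of $\lambda$ if $j$ is even. In both cases $\E\alpha_g\beta_g\le2\theta(\nu_{j+1}-\nu_{j-1})$. This proves the inequality with
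\[
\varepsilon(\nu)=2\sum_{j=1}^{2K-1}\nu_j\,\theta(\nu_{j+1}-\nu_{j-1}).
\]
In the iterated limit, the $j$-th term disappears when the limit in $\nu_{j+1}$ is taken.
\end{proof}

\begin{proposition}\label{cubes}
Let $Y$ be reflexive, AUS and AUC. For every $K$ there is $N$ such that $\rho_f(K)\le7\omega_f(1)$ for every $f:C_{K,N}\to Y$.
\end{proposition}

\begin{proof}
Choose $\nu$ with $\varepsilon(\nu)\le1/K$, and let $N=\nu_{2K}$. Every point of $C_{K,N}$ is joined to $0$ by $K$ steps of length at most $1$. So we may assume $\omega_f(1)=1$ and $f(0)=0$, and then $\|f\|\le K$.

For $a\in C_{K,N}$ with word $\sigma$, let $G(a)\in B_{Y^*}$ norm the vector $f(a)-f^\circ(\sigma)$. By \eqref{near} we have $\|f(a_\nu(n))-f(b_\nu(n))\|\le1$, and hence $\|f[\lambda]-f[\mu]\|\le1$. Therefore
\begin{align*}
\Lim_n\|f(a_\nu(n))-f[\lambda]\|
&=\Lim_n\langle G(a_\nu(n)),f(a_\nu(n))\rangle-\langle G[\lambda],f[\lambda]\rangle\\
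&\le2+\Lim_n\langle G(a_\nu(n)),f(b_\nu(n))\rangle-\langle G[\lambda],f[\mu]\rangle .
\end{align*}
By Proposition \ref{decouple}, the last line has expectation at most $3$. Thus some word $\sigma$ of length at most $N$, containing the letter $K$, satisfies $\Lim\|f^\sigma-f^\circ(\sigma)\|\le3$. Pick two disjointly supported points with word $\sigma$ whose images are within $7/2$ of $f^\circ(\sigma)$. They are at distance $K$ from each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The inclusion of $C_{K,N}$ into $\ell_p$ has distortion at most $(2N)^{1/p}$, which is at most $2$ for large $p$. Apply Proposition \ref{cubes} and Lemma \ref{test}.
\end{proof}

The same proof works for any space with a spreading model equivalent to the unit basis of $c_0$, for example Tsirelson's original space $T^*$.

\subsection{Lattice targets}
We now come to the main theorem.

\begin{theorem}\label{thmB}
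There are a separable reflexive Banach space $X$ and a countable stable metric space $M$ with the following property. If $E$ is a Banach lattice containing no copy of $c_0$, then neither $X$ nor $M$ embeds coarsely into $E$, and $B_X$ does not embed uniformly into $E$.
\end{theorem}

In particular, $C[0,1]$ has a weakly compact subset which, in the norm metric, is not uniformly homeomorphic to any subset of a reflexive Banach lattice.

Let $\mathcal S$ be the Schreier family, formed by $\emptyset$ and the sets $s\subset\N$ with $\#s\le\min s$. Put
\[
A_K=\{a\in C_K:\supp a\in\mathcal S\},\qquad \mathcal N(a)=\{b\in A_K:\|a-b\|_\infty\le1\}.
\]

\begin{definition}
An \emph{averaging sequence} is a sequence $(a_m,\pi_m)$, where the points $a_m\in A_K$ have pairwise disjoint supports, $\|a_m\|_\infty=K$, and $\pi_m$ is a finitely supported probability on $\mathcal N(a_m)$.
\end{definition}

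So the points $a_m$ are at mutual distance $K$, while $\pi_m$ stays within distance $1$ of $a_m$. The next lemma plays the role that the weak Banach--Saks property has in \cite{LAT}.

\begin{lemma}\label{average}
For every bounded map $F$ from $A_K$ to a Hilbert space $H$ there is an averaging sequence such that $\int F\,d\pi_m$ converges in norm.
\end{lemma}

\begin{proof}
The random vectors $F[\mu]$, $\mu\in[\N]^K$, form a bounded subset of the Hilbert space $L_2(\PP;H)$. Let $W=\Lim_\mu F[\mu]$ in that space. Choose $w$ in the essential range of $W$, so that $\PP(\|W-w\|<\eta)>0$ for all $\eta>0$.

It suffices to prove that for all $\eta>0$ and $N\in\N$ there is $a\in A_K$ with
\begin{equation}\label{adm}
\|a\|_\infty=K,\qquad\min\supp a>N,
\end{equation}
such that the distance from $w$ to $\conv F(\mathcal N(a))$ is less than $\eta$. Suppose this fails for some $\eta$ and $N$. For each $a\in A_K$ satisfying \eqref{adm}, separation gives $G(a)\in B_H$ with
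\[
\langle G(a),F(b)-w\rangle\ge\eta\qquad(b\in\mathcal N(a)).
\]

Fix $\nu\in[\N]^{2K}$. If $n_1>\max\{N,L\}$, then $a_\nu(n)$ and $b_\nu(n)$ belong to $A_K$. By \eqref{near}, the first satisfies \eqref{adm} and the second is one of its neighbours. Hence
\[
\Lim_n\langle G(a_\nu(n)),F(b_\nu(n))\rangle-\langle G[\lambda],w\rangle\ge\eta .
\]
Integrate over the event $B=\{\|W-w\|<\eta/2\}$ and use Proposition \ref{decouple} to get
\[
\E\big\langle\one_BG[\lambda],F[\mu]-w\big\rangle\ge\eta\,\PP(B)-\varepsilon(\nu)\|F\| .
\]

The left side is an inner product in $L_2(\PP;H)$. Its first factor depends only on the odd entries of $\nu$, and its second only on the even ones. By Lemma \ref{trees}(a), its iterated limit in $\nu$ is $\E\langle\Gamma,W-w\rangle$, where $\Gamma=\Lim_\lambda\one_BG[\lambda]$. The condition $\|\Gamma\|\le\one_B$ almost surely defines a closed convex set, so it is preserved by weak limits. We obtain
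\[
\eta\,\PP(B)\le\E\langle\Gamma,W-w\rangle\le\frac\eta2\,\PP(B),
\]
which is impossible since $\PP(B)>0$.
\end{proof}

\begin{corollary}\label{L1}
Let $E\subseteq L_1$ be a separable reflexive Banach lattice, let $c>0$, and let $F_j:A_K\to cB_E$, $j\in\N$. There is an averaging sequence such that, for every $j$, the vectors $\int F_j\,d\pi_m$ converge in the norm of $L_1$ to an element of $cB_E$.
\end{corollary}

\begin{proof}
For $t\in\N$ let $F_{j,t}(a)=\max\{-t,\min\{F_j(a),t\}\}$. Apply Lemma \ref{average} to the bounded map $a\mapsto(2^{-j-t}t^{-1}F_{j,t}(a))_{j,t}$ into $\ell_2(L_2)$. Then each sequence $(\int F_{j,t}\,d\pi_m)_m$ converges in $L_2$, and so in $L_1$. By uniform integrability, $\sup_a\|F_j(a)-F_{j,t}(a)\|_1\to0$ as $t\to\infty$. Thus $(\int F_j\,d\pi_m)_m$ is Cauchy in $L_1$. It lies in the closed set $cB_E$.
\end{proof}

We can now define the test spaces. Let $I=\F_2^K\setminus\{0\}$. We fix an enumeration of $I$ and use it to identify $I$ with $\{1,\dots,k\}$, where $k=2^K-1$. For $v\in\F_2^K$ let $v^\perp=\{i\in\F_2^K:v\cdot i=0\}$.

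\begin{definition}
Let $M_K=(A_K)^I$, with
\[
d(x,y)=\min_V\Big(\codim V+\max_{i\in V\cap I}\|x_i-y_i\|_\infty\Big),
\]
where $V$ runs over the linear subspaces of $\F_2^K$ and an empty maximum is $0$.
\end{definition}

\begin{proposition}\label{MK}
The space $M_K$ is a countable stable metric space of diameter $K$ with integer distances. Moreover:
\begin{enumerate}
\item[(a)] $d(x,y)\le1$ if $y_i\in\mathcal N(x_i)$ for all $i$.
\item[(b)] $d(x,y)\le1$ if $x$ and $y$ agree on $v^\perp\cap I$ for some $v$.
\item[(c)] $d(x,y)=K$ if $\|x_i-y_i\|_\infty=K$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
The triangle inequality follows from $\codim(V\cap V')\le\codim V+\codim V'$, and $d(x,y)=0$ forces $V=\F_2^K$ and $x=y$. The choices $V=\{0\}$, $V=\F_2^K$ and $V=v^\perp$ give $d\le K$, (a) and (b) respectively. In (c), every $V$ gives a value at least $K$.

Ultrafilter limits commute with finite maxima and minima, so it remains to check that $A_K$ is stable. Since $\mathcal S$ is compact, $A_K$ is compact for pointwise convergence. Let $a_m\to a$ and $b_n\to b$ pointwise along two ultrafilters. All these sequences are finitely supported and integer valued. So in either order of the limits, the vectors $a-b$, $a_m-a$ and $b_n-b$ eventually have disjoint supports. Both iterated limits of $\|a_m-b_n\|_\infty$ therefore equal
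\[
\max\big\{\|a-b\|_\infty,\ \lim_m\|a_m-a\|_\infty,\ \lim_n\|b_n-b\|_\infty\big\}.\qedhere
\]
\end{proof}

It takes $K$ moves of type (b) to change every coordinate. However, a random move of this type reaches each given coordinate with probability $1/2$. For trees that converge in measure, a lattice norm responds to the second fact. Below, $s^\frown m$ is the tuple $s$ followed by $m$, and $s|i$ is the initial segment of $s$ of length $i$.

\begin{lemma}\label{cover}
Let $E\subseteq L_1$ be a separable reflexive Banach lattice, and let $(y_s)_{s\in\N^{\le k}}\subseteq E$. Suppose that
\begin{enumerate}
\item[(i)] $y_{s^\frown m}\to y_s$ in measure as $m\to\infty$, for every $s$ of length less than $k$;
\item[(ii)] $\|y_s-y_t\|\le1$ whenever $s,t\in\N^k$ agree on $v^\perp\cap I$ for some $v$.
\end{enumerate}
Then there are $s,t\in\N^k$ which differ in every coordinate and satisfy $\|y_s-y_t\|\le5$.
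\end{lemma}

\begin{proof}
Put $u_{s^\frown m}=y_{s^\frown m}-y_s$ and fix $\eta>0$. We choose increasing integers $m(i,e)$, for $1\le i\le k$ and $e\in\{0,1\}$, in lexicographic order. By an \emph{increment of type} $(i,e)$ we mean a vector $u_s$ with
\[
s=(m(1,e_1),\dots,m(i-1,e_{i-1}),m(i,e)),\qquad e_1,\dots,e_{i-1}\in\{0,1\}.
\]
Let $T(i,e)\subseteq\Omega$ be the set where some increment of type $(i,e)$ has modulus greater than $\eta$. By (i), its measure tends to $0$ as $m(i,e)\to\infty$. By order continuity, we can take $m(i,e)$ so large that $\|u\one_{T(i,e)}\|\le\eta$ for each of the finitely many increments $u$ of earlier types.

Remove from $T(i,e)$ all the later sets $T(i',e')$, and call the result $S(i,e)$. These $2k$ sets are disjoint, and every increment $u$ of type $(i,e)$ satisfies
\[
\|u-u\one_{S(i,e)}\|\le2\eta+(2k-1)\eta .
\]
For $\xi\in\{0,1\}^k$ let
\[
s(\xi)=(m(i,\xi_i))_{i\le k},\qquad z_\xi=\sum_{i=1}^ku_{s(\xi)|i}\,\one_{S(i,\xi_i)} .
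\]
Then $\|y_{s(\xi)}-y_\emptyset-z_\xi\|\le\gamma$, where $\gamma=k(2k+1)\eta$.

For $v\in\F_2^K$, let $\xi^v$ be obtained from $\xi$ by switching the coordinates $i$ with $v\cdot i=1$. By (ii),
\[
\|z_\xi-z_{\xi^v}\|\le1+2\gamma .
\]
If $v\cdot i=1$, then $z_{\xi^v}$ vanishes on $S(i,\xi_i)$. For each $i\in I$, this happens for half of the vectors $v$. Since $z_\xi$ is supported on the sets $S(i,\xi_i)$, we have the pointwise inequality
\[
\frac12|z_\xi|\le\frac1{2^K}\sum_{v\in\F_2^K}|z_\xi-z_{\xi^v}| .
\]
Hence $\|z_\xi\|\le2+4\gamma$, and so $\|y_{s(\xi)}-y_\emptyset\|\le2+5\gamma$. Take $\eta$ with $10\gamma\le1$, and let $s=s(0,\dots,0)$ and $t=s(1,\dots,1)$.
\end{proof}

\begin{theorem}\label{conc}
Let $E$ be a Banach lattice and $f:M_K\to E$. If $E$ is reflexive, then $\rho_f(K)\le7\omega_f(1)$. If $E$ contains no copy of $c_0$, then $\rho_f(K)\le49\omega_f(1)$.
\end{theorem}

\begin{proof}
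As $M_K$ is countable, we may assume that $E$ is separable. By Lemma \ref{snow}, the second assertion follows from the first. So let $E\subseteq L_1$ be reflexive. Any two points of $M_K$ are joined by $K$ moves of type (b), with $v$ running through a basis of $\F_2^K$. We may thus assume that $\omega_f(1)=1$ and that $f$ takes values in $KB_E$.

We define maps $f_i:(A_K)^i\to KB_E$ by downward induction, starting from $f_k=f$. Given $f_i$, apply Corollary \ref{L1} to the countably many maps $f_i(b_1,\dots,b_{i-1},\cdot)$. This gives an averaging sequence $(a^i_m,\pi^i_m)_m$ for which the limits
\[
f_{i-1}(b_1,\dots,b_{i-1})=\lim_m\int f_i(b_1,\dots,b_{i-1},b)\,d\pi^i_m(b)
\]
exist in $L_1$ and belong to $KB_E$. Put $y_\emptyset=f_0$, and for $s\in\N^i$ put
\[
y_s=\int f_i\,d(\pi^1_{s_1}\otimes\dots\otimes\pi^i_{s_i}).
\]

All the measures have finite support, so $y_{s^\frown m}\to y_s$ in $L_1$. This is condition (i) of Lemma \ref{cover}. Suppose that $s,t\in\N^k$ agree on $v^\perp\cap I$. The two product measures can then be coupled so that the coordinates in $v^\perp\cap I$ coincide, and Proposition \ref{MK}(b) gives $\|y_s-y_t\|\le1$. This is condition (ii). Let $s,t\in\N^k$ be provided by the lemma, and consider the points
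\[
x=(a^1_{s_1},\dots,a^k_{s_k}),\qquad x'=(a^1_{t_1},\dots,a^k_{t_k}).
\]
By Proposition \ref{MK}(a), $\|f(x)-y_s\|\le1$ and $\|f(x')-y_t\|\le1$. Hence $\|f(x)-f(x')\|\le7$. Finally, $s_i\neq t_i$ for all $i$, so $d(x,x')=K$ by Proposition \ref{MK}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Propositions \ref{MK} and \ref{reflexive}, each $M_K$ embeds with distortion at most $2$ into a separable reflexive space $X_K$. Let $X=(\sum_KX_K)_{\ell_2}$. The assertions about $X$ follow from Theorem \ref{conc} and Lemma \ref{test}.

Let $M$ be the disjoint union of the spaces $M_K$, with distance $\max\{K,K'\}$ between points of $M_K$ and $M_{K'}$ when $K\ne K'$. A bounded set meets only finitely many pieces, so $M$ is stable. By Theorem \ref{conc}, every $f:M\to E$ satisfies $\rho_f(K)\le49\omega_f(1)$ for all $K$, so it is not a coarse embedding.
\end{proof}

Neither half of the construction is enough by itself. The spaces $A_K$ embed with uniformly bounded distortion into $T^*$, which is a reflexive lattice. For the other half, let $P_K=\N^I$ with the metric
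\[
d(s,t)=\varphi(\{i:s_i\ne t_i\}),\qquad\text{where }\varphi(D)=\min\{\codim V:V\cap D=\emptyset\}.
\]
These spaces also embed into a reflexive lattice, and they give one more separation.

\begin{proposition}
There is a separable reflexive Banach lattice which does not embed coarsely, and whose unit ball does not embed uniformly, into any reflexive space with an unconditional basis.
\end{proposition}

\begin{proof}
Let $R\subseteq I\times\N$ be a random set chosen by fair coin tosses, and put $u_s=\varphi(\{i:(i,s_i)\in R\})$ for $s\in P_K$. As $\varphi$ is monotone and subadditive, $|u_s-u_t|\le d(s,t)$ everywhere. Equality holds when, among the pairs $(i,s_i)$ and $(i,t_i)$, the set $R$ contains exactly those $(i,s_i)$ with $s_i\ne t_i$. This event has probability at least $4^{-k}$. Hence $s\mapsto u_s$ is an isometry into $L_2$ with the equivalent lattice norm
\[
\|u\|=\sup_{\PP(S)\ge4^{-k}}\Big(\frac1{\PP(S)}\int_Su^2\Big)^{1/2}.
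\]
The $\ell_2$-sum of these lattices over $K$ is the required space.

Indeed, let $E$ be reflexive with an unconditional basis, renormed as a lattice, and let $f:P_K\to E$ satisfy $\omega_f(1)=1$. Then $f$ is bounded. Pass to a subsequence in each coordinate, starting with the last, so that $f$ extends to a weakly convergent tree. The measure space of $E$ is purely atomic, so this tree converges in measure. Lemma \ref{cover} gives $\rho_f(K)\le5$, and Lemma \ref{test} applies.
\end{proof}

Thus, among separable reflexive spaces, those with an unconditional basis, the Banach lattices, and arbitrary spaces form three strictly increasing classes of targets for coarse embeddings. We do not know whether the space $X$ of Theorem \ref{thmB} can be taken superreflexive. Other test spaces would be needed for that. Indeed, $M_K$ contains every $C_{K,N}$ isometrically, so by Proposition \ref{cubes} the spaces $M_K$ do not embed equi-coarsely into any superreflexive space.

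\end{document}
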